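\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}

\begin{document}

\title{Unit distance symmetries of normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real normed space of dimension two, and let $\phi\colon X\to X$ send any two points at distance one to points at distance one.
(Injectivity, surjectivity and continuity are not required.)
We prove that $\phi$ is an affine isometry, provided that the unit circle of $X$ is not a parallelogram.
For parallelograms the conclusion is known to fail, so this solves Aleksandrov's conservative distance problem for the self-maps of every normed plane.
The answer was previously known when the unit circle contains no segment of length greater than one.
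As an application we obtain a finite version of the result.
The proof rests on a description of the intersection of two unit circles, and on chains of unit steps which are extremal and therefore have extremal images.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in the theory of isometries is how little one has to assume about a map in order to determine its structure.
By the Mazur--Ulam theorem, a surjection between real normed spaces is affine as soon as it preserves all distances.
Beckman and Quarles \cite{BQ} discovered that in Euclidean spaces a single distance is enough.
Let us say that a map $\phi$ between normed spaces \emph{preserves the unit distance} if
$$
\|p-q\|=1\;\Longrightarrow\;\|\phi(p)-\phi(q)\|=1.
$$
Their theorem states that every such self-map of a Euclidean space of finite dimension at least two is an isometry.
The problem of deciding which other spaces have this property goes back to Aleksandrov \cite{Al}, and is known as the conservative distance problem.

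Not every normed plane has the property.
For the maximum norm on $\R^2$, the well-known map
\begin{equation}\label{floor}
(x,y)\mapsto(\lfloor x\rfloor,\lfloor y\rfloor)
\end{equation}
preserves the unit distance and is not even injective.
Most positive results therefore impose additional hypotheses.
Benz \cite{Be} and Benz and Berens \cite{BB} considered strictly convex target spaces, and maps which do not increase one distance and do not decrease an integer multiple of it.
Rassias and \v Semrl \cite{RS} studied surjections which preserve the unit distance in both directions.
Tyszka \cite{Ty} treated maps into strictly convex planes.
To our knowledge, the strongest result on arbitrary self-maps of normed planes is due to Geh\'er \cite{G1}: if the unit circle contains no segment of length greater than one, then every map preserving the unit distance is an affine isometry.

Geh\'er's hypothesis says precisely that every pair of points at distance one lies in just two equilateral triangles of side one.
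Without it, some triangles have a vertex which can slide along a segment, and the rigid configurations used in the classical proofs become flexible.
This happens for an open set of norms, which includes all norms close to the maximum norm.
In this paper we deal with all the remaining norms, and show that the plane in \eqref{floor} is the only exception.

Our strategy has parallels in another paper of Geh\'er \cite{G2}, which develops a method of Everling and describes the bijections of spheres and projective spaces that preserve one angle.
There, the relative position of two points is read off from the intersection of two spheres centred at them, and from chains of equal steps which have no slack.
This yields further preserved angles, and by taking differences one arrives at arbitrarily small ones.
In \cite{G2} the maps preserve the angle in both directions, so they preserve the number of intersection points and the number of chains.
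Our maps may identify points, and we use an inequality rather than counting.
We give weights to unit vectors in such a way that every closed chain of four steps has weight zero, and we show that chains of the greatest possible weight have images of the same kind.
Balanced quadrangles and tight cycles are familiar from the theory of circular colourings of graphs, see \cite{DV,Mi}, and our weights are modelled on that theory.
We also use the Moser spindle \cite{MM}, versions of which appear in the earlier proofs of Beckman--Quarles type theorems, including \cite{G1}.

The main results are formulated in the next section.
Section \ref{lattice_sec} is about equilateral triangles, and settles the case where the target has no long segments.
The general case is proved in Section \ref{plane_sec}.

\section{Statements of the main results}

By a normed plane we mean a two-dimensional real normed space $X$.
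Its closed unit ball and its unit circle are denoted by $B_X$ and $S_X$.
Lengths of segments are always measured in the norm.
Our principal result is the following.

\begin{theorem}\label{main}
For a normed plane $X$ the following are equivalent:
\begin{itemize}
\item[(i)] every map $\phi\colon X\to X$ which preserves the unit distance is an affine isometry,
\item[(ii)] $S_X$ is not a parallelogram.
\end{itemize}
\end{theorem}

One case of the proof works for maps between two different planes.
For $X=Y$ the next statement is the theorem of \cite{G1}, and for strictly convex $Y$ it should be compared with \cite{Ty}.
We include its short proof, since the same lemmas are needed for Theorem \ref{main}.

\begin{theorem}\label{short}
Let $X$ and $Y$ be normed planes, and suppose that $S_Y$ contains no segment of length greater than one.
Then every map $\phi\colon X\to Y$ which preserves the unit distance is an affine isometry.
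\end{theorem}

Finally, Theorem \ref{main} implies that each distance is controlled, to any prescribed accuracy, by finitely many unit distances.

\begin{theorem}\label{finite}
Let $X$ be a normed plane whose unit circle is not a parallelogram, let $p,q\in X$ and let $\varepsilon>0$.
Then there is a finite set $F\subset X$ containing $p$ and $q$ such that every map $\phi\colon F\to X$ which preserves the unit distance satisfies
$$
\big|\,\|\phi(p)-\phi(q)\|-\|p-q\|\,\big|<\varepsilon.
$$
\end{theorem}

Apart from standard facts of analysis, we use only one external result, due to Petty \cite{Pe}: if a normed plane contains four points at mutual distance one, then its unit circle is a parallelogram.

\section{Symmetries of triangular lattices}\label{lattice_sec}

Throughout this section $X$ and $Y$ are normed planes, $S_Y$ is not a parallelogram, and $\phi\colon X\to Y$ preserves the unit distance.

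An \emph{edge} is a pair $(p,q)$ of points at distance one, and $q-p$ is its \emph{direction}.
A \emph{walk} is a finite sequence of points in which consecutive points form edges; repetitions are allowed.
A \emph{triangle} will always mean three points at mutual distance one, and each of them is an \emph{apex} over the edge formed by the other two.
Two triangles are \emph{adjacent} if they have an edge in common.
Clearly, $\phi$ maps triangles to triangles and respects adjacency.

We call a unit vector $u$ \emph{long} if the unit circle contains a segment of length greater than one which is parallel to $u$.
An edge is long if its direction is long, and a triangle is \emph{flat} if it has a long edge.
For a long vector $u$, let $m$ be the midpoint of one of the two maximal segments of the unit circle parallel to $u$, and let $2\lambda=2\lambda(u)>1$ be the length of this segment.
The coordinates with respect to the basis $m,u$ will be called \emph{adapted} to $u$.
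In these coordinates $u=(0,1)$, and the lines $x=\pm1$ support the unit ball along the segments $\{\pm1\}\times[-\lambda,\lambda]$.

Our first lemma describes the intersection of two unit circles whose centres are at distance one.

\begin{lem}\label{apex_lem}
Let $S$ be the unit circle of a normed plane, and let $u\in S$.
\begin{itemize}
\item[(i)] If $u$ is not long, then $S\cap(S+u)$ consists of two points $w$ and $u-w$, which lie on opposite sides of the line $\R u$.
\item[(ii)] If $u$ is long, then in adapted coordinates $S\cap(S+u)=\{-1,1\}\times[1-\lambda,\lambda]$. Moreover, $\lambda<1$ unless $S$ is a parallelogram.
\end{itemize}
\end{lem}

\begin{proof}
Take coordinates in which $u=(0,1)$ and the lines $x=\pm1$ support the unit ball; in case (ii) take adapted ones.
For $|t|\leq1$ let $c(t)$ be the length of the chord cut out of the ball by the line $x=t$.
The function $c$ is continuous, concave and even, and $c(0)=2$.
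Hence it is non-increasing on $[0,1]$, and strictly decreasing where it is less than $2$.

For $|t|<1$ the line $x=t$ meets $S$ only in the ends of its chord.
So it contains one point of $S\cap(S+u)$ if $c(t)=1$, and none otherwise.
The chords on the lines $x=\pm1$ are contained in $S$.
If $c(1)\leq1$, then the equation $c(t)=1$ has exactly one solution in $(0,1]$.
This gives (i), because $S\cap(S+u)$ is invariant under $w\mapsto u-w$.
If $c(1)=2\lambda>1$, then $c>1$ everywhere, which gives the formula in (ii).

Finally, $\lambda\leq1$, and $\lambda=1$ forces $c$ to be constant.
In that case the concave upper boundary and the convex lower boundary of the ball differ by a constant.
Both are then affine, and $S$ is a parallelogram.
\end{proof}

Every triangle generates a tiling of the plane by means of repeated point reflections in the midpoints of edges.
The vertices of this tiling form a translate of a lattice.
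By Lemma \ref{apex_lem}, a triangle adjacent to a non-flat triangle is either equal to it, or is one of its three neighbours in the tiling.
In particular, it is again non-flat.

\begin{lem}\label{chain_lem}
If $n\geq2$ is an integer and $\|p-q\|\leq n$, then $p$ and $q$ are joined by a walk of at most $n$ edges.
Consequently $\|\phi(p)-\phi(q)\|\leq n$.
\end{lem}

\begin{proof}
After moving from $p$ towards $q$ by at most $n-2$ unit steps, we may assume that $n=2$.
Put $z=q-p$.
On the connected set $S_X$ the function $v\mapsto\|z-v\|$ takes the values $|\,\|z\|-1|\leq1$ and $\|z\|+1\geq 1$, so it takes the value $1$.
\end{proof}

A single non-flat image determines $\phi$ on a whole lattice.

\begin{lem}\label{straight_lem}
Let $T$ be a triangle in $X$ such that $\phi(T)$ is not flat.
Then on the vertices of the tiling generated by $T$, the map $\phi$ agrees with an affine map.
The linear part $L$ of this map satisfies $\sup_{p\in X}\|\phi(p)-Lp\|<\infty$ and $\|L\|\leq1$.
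\end{lem}

\begin{proof}
All tiles have non-flat images.
Consider two neighbouring tiles, and let $p,p'$ be their apexes over the common edge.
By Lemma \ref{apex_lem}, either $\phi(p)=\phi(p')$, or the four vertices are mapped to a parallelogram with $\phi(p)$ opposite to $\phi(p')$.
We exclude the first possibility by constructing a Moser spindle.

Let $Z$ be the set of pairs $(v,w)$ such that $v,w,w-v\in S_X$ and $\det(v,w)>0$.
This set is compact.
By Lemma \ref{apex_lem}, its projection $(v,w)\mapsto v$ onto $S_X$ has non-empty connected fibres, so $Z$ is connected.
Therefore $D=\{2w-v\colon(v,w)\in Z\}$ is connected as well.
It is symmetric about $0$, its elements have norm at least $1$, and it contains $p'-p$.
It follows that there is a $d=2w-v\in D$ with $\|d-(p'-p)\|=1$.
The points $p$ and $p''=p+d$ are both apexes over the edge $(p+w-v,\,p+w)$, and $\|p''-p'\|=1$.
If $\phi(p)=\phi(p')$, then the images of $p$, $p''$, $p+w-v$ and $p+w$ are at mutual distance one.
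This contradicts Petty's theorem.

Thus the second possibility always holds.
Passing from tile to tile, we see that $\phi$ agrees at all vertices with the affine map which it determines on $T$.
Every point of $X$ is within a bounded distance of a vertex, so $\phi-L$ is bounded by Lemma \ref{chain_lem}.
The same lemma gives $\|\phi(nz)-\phi(0)\|\leq n$ for $z\in S_X$ and $n\geq2$, and letting $n\to\infty$ we obtain $\|Lz\|\leq1$.
\end{proof}

Next, let $u\in S_X$ be long, and use coordinates adapted to it.
Lines parallel to $u$ will be called \emph{columns}, and edges of direction $\pm u$ will be called \emph{vertical}.
A \emph{ladder} is the union of two columns whose first coordinates differ by $1$.
An edge joining the two columns of a ladder is a \emph{rung}.
The second coordinate of its direction is its \emph{rise}, which can be any number in $[-\lambda,\lambda]$.
The triangles in a ladder have the form $\{p,p+u,q\}$, where $(p,q)$ is a rung with rise in $[1-\lambda,\lambda]$.
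Every flat triangle lies in a ladder belonging to some long vector.

\begin{lem}\label{flat_lem}
Any two triangles in a ladder are joined by a sequence of adjacent triangles in that ladder.
Moreover, $\phi$ maps flat triangles to flat triangles.
\end{lem}

\begin{proof}
Triangles over the same vertical edge are adjacent, and $\{p,p+u,q\}$ is adjacent to $\{q,q+u,p+u\}$.
Two points $p,p'$ of a column with $\|p-p'\|\leq2\lambda-1$ admit a common choice of $q$.
Since $2\lambda-1>0$, the first statement follows.

Suppose that a triangle of the ladder has a non-flat image.
Then all triangles of the ladder are mapped to tiles of one tiling.
Colour the vertices of this tiling with three colours so that every tile has all three, and pull the colouring back to the ladder.
Two apexes over the same edge receive the same colour.
This applies to any two points of a column at distance at most $2\lambda-1$, so each column is monochromatic.
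But $p$ and $p+u$ lie in a common triangle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
There are no flat triangles in $Y$, and $S_Y$ is not a parallelogram, since the sides of a parallelogram would have length $2$.
So Lemma \ref{straight_lem} applies to every triangle of $X$.
The linear maps which it provides are all at bounded distance from $\phi$, hence they are equal to one map $L$.
Every edge lies in a triangle, and therefore $\phi(p+v)-\phi(p)=Lv$ for all $p\in X$ and $v\in S_X$.
By Lemma \ref{chain_lem} we get $\phi=\phi(0)+L$.
As $L$ maps $S_X$ into $S_Y$, it is an isometry.
\end{proof}

\section{Symmetries of normed planes}\label{plane_sec}

In the lemmas of this section $X$ is a normed plane whose unit circle $S=S_X$ is not a parallelogram, and $\phi\colon X\to X$ preserves the unit distance.
We assume that long vectors exist.
The argument depends on whether some triangle has two long edges, and we first consider the case when none has.
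By compactness, there is a long vector $u$ for which $\lambda=\lambda(u)$ is as large as possible.
Columns and ladders refer to this vector.

\begin{lem}\label{ladder_lem}
Assume that no triangle has two long edges.
Then there is a long vector $u^*$ with $\lambda(u^*)=\lambda$ such that, writing $\phi=(\phi_1,\phi_2)$ in coordinates adapted to $u^*$, we have the following:
\begin{itemize}
\item[(i)] $\phi(p+u)=\phi(p)+u^*$ for every $p\in X$,
\item[(ii)] $\phi_1$ is constant modulo $2$ on each column,
\item[(iii)] $\phi_2$ is non-decreasing on each column.
\end{itemize}
\end{lem}

\begin{proof}
We fix a ladder and prove the statements on it.
By Lemma \ref{flat_lem}, the image of one of its triangles has an edge with a long direction $u^*$.
The other two edges of such a triangle are not long, so by Lemma \ref{apex_lem} every adjacent triangle also has an edge of direction $\pm u^*$.
Hence this is true for the images of all triangles of the ladder.
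In coordinates adapted to $u^*$, the values of $\phi_1$ on the ladder therefore differ by integers.
Put $\lambda^*=\lambda(u^*)$, so that $\tfrac12<\lambda^*\leq\lambda<1$.

\smallskip

\emph{The weights.}
The unit vectors with integer first coordinate are $\pm u^*$ and the vectors $(\pm1,t)$ with $|t|\leq\lambda^*$.
We give them the weights
$$
\omega(u^*)=-\lambda^*,\qquad\omega(-u^*)=\lambda^*,\qquad\omega(\pm1,t)=t.
$$
Consider a closed walk with such directions.
It has an even number of steps of the form $(\pm1,t)$.
Its total weight is $1+\lambda^*$ times the number of steps $-u^*$ minus the number of steps $u^*$.
A closed walk of length three has exactly one step $\pm u^*$, so its weight is $\pm(1+\lambda^*)$.
A closed walk of length four has weight $0$.
Indeed, this is clear if none or all of its steps are $\pm u^*$, and if exactly two are, then these are opposite because $2\lambda^*<2$.

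For an edge $(p,q)$ of the ladder write $\omega_\phi(p,q)=\omega(\phi(q)-\phi(p))$.
We claim that $\omega_\phi$ sums to zero along every closed walk consisting of rungs.
This is clear for length two.
In a longer walk, let $p$ be a highest point, and let $q,p,q',p'$ be consecutive points.
Reversing the walk if necessary, we may assume that $q$ is not higher than $q'$.
The second coordinates then satisfy
$$
y(q)-\lambda\leq y(q')-\lambda\leq y(p')\leq y(p)\leq y(q)+\lambda,
$$
so $(q,p')$ is a rung.
Deleting $p$ and $q'$ does not change the sum, and the claim follows by induction.
Consequently there is a real function $\Theta$ on the ladder such that
\begin{equation}\label{rung_eq}
\Theta(q)-\Theta(p)=\omega_\phi(p,q)\leq\lambda^*\qquad\text{for every rung }(p,q).
\end{equation}

The number $\omega_\phi(p,p+u)-\Theta(p+u)+\Theta(p)$ is the weight of the image of a closed walk of length three, so it equals $\pm(1+\lambda^*)$.
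The closed walk $p,p+u,q+u,q,p$ shows that it has the same value at the two ends of any rung $(p,q)$, hence it is constant.
Replacing $u^*$ by $-u^*$ if necessary, which changes the sign of $\omega$, we get
\begin{equation}\label{vertical_eq}
\Theta(p+u)-\Theta(p)=\omega_\phi(p,p+u)+1+\lambda^*\geq1.
\end{equation}

\smallskip

\emph{Extremal walks.}
Let $n\geq1$ be an integer, $k=\lfloor2n\lambda\rfloor$ and $\delta_n=2n\lambda-k$.
Note that $\inf_n\delta_n=0$.
We can walk from $p$ to $p+u$ by $k-1$ steps $-u$, followed by $2n$ rungs of rise $k/(2n)$.
By \eqref{rung_eq} and \eqref{vertical_eq},
$$
1\leq\Theta(p+u)-\Theta(p)\leq2n\lambda^*-k+1=1+\delta_n-2n(\lambda-\lambda^*).
$$
Hence $\lambda^*=\lambda$ and $\Theta(p+u)=\Theta(p)+1$.

Now let $(p,q)$ be a rung of rise $\lambda$.
We can walk from $q$ to $p$ by $k$ steps $-u$, followed by $2n-1$ rungs of rise $(k-\lambda)/(2n-1)$.
This gives $\Theta(p)-\Theta(q)\leq-\lambda+\delta_n$, and thus $\Theta(q)=\Theta(p)+\lambda$.
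If $q'$ lies below $q$ in the same column and $\|q-q'\|\leq2\lambda$, then $(p,q')$ is a rung, so $\Theta(q')\leq\Theta(q)$.
Therefore $\Theta$ is non-decreasing on both columns.
We have also shown that every edge of direction $-u$, and every rung of rise $\lambda$, has an image of weight $\lambda$.
The direction of such an image belongs to
\begin{equation}\label{tight_eq}
\{-u^*,\ (1,\lambda),\ (-1,\lambda)\}.
\end{equation}

\smallskip

\emph{The images of vertical edges.}
Suppose first that $\lambda$ is irrational.
The equality $\Theta(p+tu)=\Theta(p)+t$ holds for $t$ in the dense group $\Z+2\lambda\Z$, so by monotonicity it holds for all $t$.
Hence $\omega_\phi$ equals the rise on every rung.
In the triangle over $(p,p+u)$ whose rungs have rise $\pm\frac12$, neither rung can be mapped to an edge of direction $\pm u^*$.
So $(p,p+u)$ is mapped to such an edge, and its weight shows that (i) holds.

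Suppose next that $\lambda$ is rational, and let $(p,q)$ be a rung of rise $\lambda$.
Both steps of the walk $p+u,p,q$ have images with directions in \eqref{tight_eq}.
The sum of these two directions is a unit vector, because $\|q-(p+u)\|=1$.
This is possible only if exactly one of them is $-u^*$.
Thus $\phi_2(q)-\phi_2(p+u)=\lambda-1$, which means that $\phi_2$ changes by $\lambda-1$ along every rung of rise $\lambda-1$.
Taking an even number of these rungs, we find an integer $N\geq1$ with $\phi_2(p+Nu)=\phi_2(p)+N$ for all $p$.
By \eqref{tight_eq}, each of the $N$ steps increases $\phi_2$ by $1$ or by $-\lambda$.
So all of them increase it by $1$, and (i) holds again.

\smallskip

\emph{Conclusion.}
By (i) and Lemma \ref{apex_lem}, $\phi_1$ changes by $\pm1$ along every rung which belongs to a triangle.
Two points of a column at distance at most $2\lambda-1$ are apexes over a common edge, so we obtain (ii).
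It follows that $\phi_1$ changes by $\pm1$ along every rung.
Then $\Theta-\phi_2$ is constant by \eqref{rung_eq}, which proves (iii).

It remains to note that $u^*$ does not depend on the ladder.
Indeed, for fixed $p,p'\in X$ the sequence $\phi(p+nu)-\phi(p'+nu)$ is bounded by Lemma \ref{chain_lem}.
\end{proof}

From the lemma just proved we now obtain a whole interval of preserved distances, and pass to their differences.

\begin{lem}\label{chord_lem}
If no triangle has two long edges, then $\phi$ is affine.
\end{lem}

\begin{proof}
We use coordinates adapted to $u$ in the domain and to $u^*$ in the target.
Let $c$ and $c^*$ be the corresponding chord functions from the proof of Lemma \ref{apex_lem}.
Both take the value $2$ at $0$ and the value $2\lambda<2$ at $1$.
The set $I=\{s\in(0,1)\colon c(s)<2\}$ is an open interval, and $c(I)=(2\lambda,2)$.
For $s\in I$ let $\gamma(s)\in(0,1)$ be the unique solution of $c^*(\gamma(s))=c(s)$.
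The function $\gamma$ is continuous and strictly increasing.
By (i) and (iii) of Lemma \ref{ladder_lem},
\begin{equation}\label{round_eq}
\lfloor t\rfloor\leq\phi_2(p+tu)-\phi_2(p)\leq\lceil t\rceil\qquad(p\in X,\ t\in\R).
\end{equation}

Fix $s\in I$ and a column.
Let $v_s$ be the upper one of the two unit vectors with first coordinate $s$.
For $p$ in our column put $p'=p+c(s)u$ and $q=p+v_s$, so that $q$ is at distance one from both $p$ and $p'$.
By (ii) of Lemma \ref{ladder_lem}, there is a $\sigma\in(-1,1]$, independent of $p$, such that the unit vectors $\phi(q)-\phi(p)$ and $\phi(q)-\phi(p')$ both have first coordinate congruent to $\sigma$ modulo $2$.

If $\sigma=1$, then $\phi_2(p')-\phi_2(p)\leq2\lambda<c(s)$ for all $p$ in the column, and iteration contradicts \eqref{round_eq}.
Hence $|\sigma|<1$, and both vectors are ends of the chord on the line $x=\sigma$.
Since $c(s)>1$, we have $\phi_2(p')>\phi_2(p)$ by \eqref{round_eq}.
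So $\phi(q)-\phi(p)$ is the upper end of this chord, and $\phi(p')-\phi(p)=c^*(\sigma)u^*$.
Iterating and using \eqref{round_eq} once more, we get $c^*(\sigma)=c(s)$, that is, $|\sigma|=\gamma(s)$.

In particular, $\phi(p+tu)=\phi(p)+tu^*$ for all $p\in X$ and $t\in(2\lambda,2)$.
By taking differences this extends to all $t\in\R$.
We may therefore regard $\phi_1$ as a function of the first coordinate only, and then
\begin{equation}\label{gamma_eq}
|\phi_1(x+s)-\phi_1(x)|=\gamma(s)\qquad(x\in\R,\ s\in I).
\end{equation}
Let $\delta>0$ be small and let $s,s+\delta\in I$.
Comparing $\phi_1(x)$ and $\phi_1(x+\delta)$ with $\phi_1(x-s)$, we find
$$
|\phi_1(x+\delta)-\phi_1(x)|\in\{\gamma(s+\delta)-\gamma(s),\ \gamma(s+\delta)+\gamma(s)\}.
$$
The second expression is strictly increasing in $s$, so it is the correct one for at most one $s$.
By continuity of $\gamma$, the first expression is correct for every $s$.
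Hence $\phi_1$ is continuous, and the sign of $\phi_1(x+s)-\phi_1(x)$ is constant on $\R\times I$.

It follows that $\phi(p+v_s)-\phi(p)$ does not depend on $p$.
The vectors $z$ for which $\phi(p+z)-\phi(p)$ does not depend on $p$ form a group.
This group contains $\R u$ and all the vectors $v_s$, so it is $X$.
Thus $\phi-\phi(0)$ is additive.
It is bounded on $B_X$ by Lemma \ref{chain_lem}, hence it is linear.
\end{proof}

In the next three lemmas we suppose that some triangle has two long edges.
The image of a ladder may now involve two long directions, and different weights are needed.
After a translation, the triangle has vertices $0,e_1,e_2$, where $e_1$ and $e_2$ are long.
From now on, coordinates refer to the basis $e_1,e_2$.

By Lemma \ref{apex_lem}, the line $x=1$ supports $B_X$ along a segment of length greater than one which contains $(1,0)$ and $(1,-1)$.
The same holds for the line $y=1$ and the points $(0,1)$ and $(-1,1)$.
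So $B_X\subset[-1,1]^2$, and these two segments are
$$
\{1\}\times[-1,\alpha]\qquad\text{and}\qquad[-1,\beta]\times\{1\}
$$
for some $\alpha,\beta>0$.
We call them the right side and the top side.
Since $B_X$ is not the whole square, we have $\alpha,\beta<1$.
Put
$$
M_+=\big([-1,\beta]\times\{1\}\big)\cup\big(\{-1\}\times[-\alpha,1]\big),\qquad M=M_+\cup(-M_+).
$$
Then $S=M\cup A\cup(-A)$, where $A\subset(\beta,1)\times(\alpha,1)$ is the open arc between $(1,\alpha)$ and $(\beta,1)$.
To each $w\in A$ we attach numbers $a,b$ and unit vectors $h,v$ by
\begin{equation}\label{shape_eq}
w=(1-b,1-a),\qquad h=(1,-a),\qquad v=(-b,1).
\end{equation}
Thus $w=h+v$.
By convexity, $w\mapsto a$ and $w\mapsto b$ are bijections from $A$ onto $(0,1-\alpha)$ and $(0,1-\beta)$, respectively.

\begin{lem}\label{shape_lem}
The non-flat triangles are precisely those whose edges have directions $\pm h,\pm v,\pm w$ for some $w\in A$.
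Any two flat triangles are joined by a sequence of adjacent flat triangles.
\end{lem}

\begin{proof}
On the quadrant $x\leq0\leq y$ the norm agrees with the maximum norm.
So every segment in the closure of $A$ has length less than one, and the only long vectors are $\pm e_1$ and $\pm e_2$.
Hence the listed triangles are not flat, and by Lemma \ref{apex_lem} the directions $\pm h,\pm v,\pm w$ occur in no other triangles.
Up to sign, the remaining unit vectors are $(1,t)$ with $t\in[-1,\alpha-1]\cup[0,\alpha]$, and $(s,1)$ with $s\in[-1,\beta-1]\cup[0,\beta]$.
Each of these occurs in a flat triangle, so by Lemma \ref{apex_lem} it occurs only in flat triangles.

By Lemma \ref{flat_lem}, all triangles which have an edge in a given line parallel to $e_2$ are joined to each other, and the same is true for lines parallel to $e_1$.
If two lines of different kinds meet at $p$, then the triangle $\{p,p+e_1,p+e_2\}$ has an edge in each of them.
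This proves the second statement.
\end{proof}

To define the new weights, set
$$
r=\Big(\frac2{1+\alpha}+\frac2{1+\beta}-1\Big)^{-1}\in(0,1),\qquad\kappa_1=\frac{2r}{1+\beta},\qquad\kappa_2=\frac{2r}{1+\alpha}.
$$
These numbers satisfy
\begin{equation}\label{kappa_eq}
\kappa_1+\kappa_2=1+r,\qquad\kappa_2-\beta\kappa_1=\kappa_1-\alpha\kappa_2=1-r.
\end{equation}
Let $\mu(x,y)=\kappa_2y-\kappa_1x$, and define a continuous odd function $\omega\colon M\to\R$ by
$$
\omega(e)=1-\mu(e)\quad(e\in M_+),\qquad\omega(e)=-1-\mu(e)\quad(e\in-M_+).
$$
The role of the vectors in \eqref{tight_eq} will be played by
$$
g_1=(\beta,1),\qquad g_2=(-1,-\alpha),\qquad g_3=(1,-1),
$$
which satisfy
\begin{equation}\label{positive_eq}
(1+\alpha)g_1+(1+\beta)g_2+(1-\alpha\beta)g_3=0.
\end{equation}

\begin{lem}\label{weight_lem}
The function $\omega$ has the following properties.
\begin{itemize}
\item[(i)] We have $|\omega|\leq r$, and $\omega(e)=r$ if and only if $e\in\{g_1,g_2,g_3\}$.
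\item[(ii)] A closed walk with directions in $M$ has total weight $\pm1$ if its length is three, and $0$ if its length is four.
\item[(iii)] If $e$ and $g_i-e$ are unit vectors, then $e\in M$ and $\omega(e)\in\{\kappa_1-1,\kappa_2-1\}$. Moreover, $\omega(e_1)=\kappa_1-1$.
\end{itemize}
\end{lem}

\begin{proof}
(i): By \eqref{kappa_eq}, the functional $\mu$ increases from $1-r$ to $1+r$ along each of the two segments of $M_+$.
These segments start at $g_1$ and $g_2$, and both end at $-g_3$.

(ii): The weight of a closed walk is the number of its steps in $M_+$ minus the number of its steps in $-M_+$.
Among three vectors of $M_+$, two lie on the same segment.
So their sum has either $y\geq2-\alpha>1$ or $x\leq-2+\beta<-1$, and it lies outside $B_X$.
Hence a closed walk of length three or four has at most two steps in $M_+$, and likewise at most two in $-M_+$.

(iii): No $g_i$ is long, so by Lemma \ref{apex_lem} there are just two choices of $e$ for each $i$.
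They are $e_1$ and $(\beta-1,1)$ for $g_1$, they are $-e_2$ and $(-1,1-\alpha)$ for $g_2$, and they are $e_1$ and $-e_2$ for $g_3$.
By \eqref{kappa_eq},
$$
\omega(e_1)=\omega(-1,1-\alpha)=\kappa_1-1,\qquad\omega(-e_2)=\omega(\beta-1,1)=\kappa_2-1.\qedhere
$$
\end{proof}

Let $N$ be the set of all vectors $\pm h,\pm v,\pm w$ in \eqref{shape_eq} for which $a$ or $b$ is rational, and let $E=S\setminus N$.
The set $N$ is countable, and the edges of flat triangles have directions in $E\cap M$.
The following statement is the heart of the present case.

\begin{lem}\label{crucial_lem}
There is an edge with direction in $E$ whose image under $\phi$ has direction in $A\cup(-A)$.
\end{lem}

\begin{proof}
Let $\cH$ be the set of all maps $\psi\colon X\to X$ which fix $0$, preserve the unit distance, and send every edge with direction in $E$ to an edge with direction in $M$.
If the lemma is false, then $\phi-\phi(0)\in\cH$.
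By Lemma \ref{chain_lem} and Tychonoff's theorem, $\cH$ is compact in the topology of pointwise convergence.
The additive group of $X$ acts on it by the homeomorphisms $\psi\mapsto\psi(\,\cdot+z)-\psi(z)$.
For $\psi\in\cH$ and $q-p\in E$ we write $\omega_\psi(p,q)=\omega(\psi(q)-\psi(p))$.
This is a continuous function of $\psi$.

Walk once around a flat triangle, and divide the weight of the image of this walk by the weight of the walk itself.
By (ii) of Lemma \ref{weight_lem} the ratio is $\pm1$.
It is the same for two adjacent flat triangles, since the two walks around them differ by a closed walk of length four.
By Lemma \ref{shape_lem}, it depends only on $\psi$.
It changes sign when $\psi$ is replaced by $-\psi$.
Hence the maps for which it equals $1$ form a non-empty compact invariant set $\cH_+$.

By the Markov--Kakutani fixed point theorem, $\cH_+$ carries an invariant Radon probability measure.
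Its support $K$ is invariant too.
We will repeatedly use the fact that a continuous function on $K$ which has constant sign and mean zero vanishes identically.

\smallskip

\emph{The mean weights.}
For $e\in E\cap M$ let $\Delta(e)$ be the mean of $\omega_\psi(p,p+e)-\omega(e)$.
By invariance this does not depend on $p$.
The function $\Delta$ is bounded and odd.
It sums to zero around flat triangles, and along closed walks of length four with directions in $E\cap M$.

The last property shows that $\Delta(1,t)-\Delta(1,t')$ depends only on $t-t'$.
Only countably many values of $t\in[-1,\alpha]$ are excluded here, so the dependence is additive.
Being bounded, it is linear.
Hence $\Delta(1,t)=k_1+k_2t$ on the right side, and similarly $\Delta(s,1)=k_3s+k_4$ on the top side.
The flat triangles given by $e_2+(1,-1)=e_1$ and $e_1+(-1,1)=e_2$ yield $k_4=k_2$ and $k_3=k_1$.
So $\Delta$ is the restriction of a linear functional.

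By (i) of Lemma \ref{weight_lem}, we have $\Delta(g_i)\leq0$ for $i=1,2,3$.
Now \eqref{positive_eq} forces $\Delta=0$.
In other words,
\begin{equation}\label{mean_eq}
\text{the mean of }\omega_\psi(p,p+e)\text{ is }\omega(e)\qquad(p\in X,\ e\in E\cap M).
\end{equation}

From here on $\psi\in K$.
By \eqref{mean_eq} we have $\omega_\psi(p,p+g_i)=r$ for all $p$ and $i$.
In particular, $\psi(p+g_3)-\psi(p)$ is one of $g_1,g_2,g_3$.
As $p+e_1$ is an apex over $(p,p+g_3)$, part (iii) of Lemma \ref{weight_lem} gives $\omega_\psi(p,p+e_1)\in\{\kappa_1-1,\kappa_2-1\}$.
The mean of this quantity is $\kappa_1-1$, so it always equals $\omega(e_1)$.

Put $\theta=\mu\circ\psi$.
All congruences below are modulo $2$.
By the definition of $\omega$,
\begin{equation}\label{theta_eq}
\theta(q)-\theta(p)\equiv1-\omega_\psi(p,q)\in[1-r,1+r]\qquad(q-p\in E).
\end{equation}
Consequently,
\begin{equation}\label{period_eq}
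\theta(p+z)-\theta(p)\equiv\mu(z)
\end{equation}
for $z\in\{g_1,g_2,g_3,e_1\}$, and hence for all $z$ in the group which these vectors generate.
This group contains $(1-\beta)e_1=2e_1-g_1-g_3$ and $(1-\alpha)e_2=2e_1+g_2-g_3$.

\smallskip

\emph{Small displacements.}
For $0<s\leq\beta$ and $0<t\leq\alpha$ define the non-negative numbers
$$
d_s(p)=r-\omega_\psi(p+se_1,\,p+g_1),\qquad d'_t(p)=r-\omega_\psi(p-te_2,\,p+g_2).
$$
The two edges used here belong to flat triangles.
By \eqref{mean_eq}, the means of $d_s(p)$ and $d'_t(p)$ are $\kappa_1s$ and $\kappa_2t$.
By \eqref{theta_eq},
$$
d_s(p)\equiv\theta(p)-\theta(p+se_1),\qquad d'_t(p)\equiv\theta(p)-\theta(p-te_2).
$$
Set $\rho_1=\kappa_1(1-\beta)$ and $\rho_2=\kappa_2(1-\alpha)$.
These numbers are positive, and $\rho_1+\rho_2=2(1-r)<2$ by \eqref{kappa_eq}.

Divide the segment from $p$ to $p+(1-\beta)e_1$ into finitely many pieces of length at most $\beta$, and add up the corresponding numbers $d_s$.
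The sum is non-negative, and it is congruent to $\rho_1$ by \eqref{period_eq}, so it is at least $\rho_1$.
Its mean is $\rho_1$, hence it always equals $\rho_1$.
The same argument applies to $d'_t$.
We conclude that for all $p\in X$,
\begin{equation}\label{drop_eq}
d_s(p)+d_s(p+se_1)\leq\rho_1\qquad\text{and}\qquad d'_t(p)\leq\rho_2,
\end{equation}
provided that $s\leq\min\{\beta,\frac{1-\beta}2\}$ and $t\leq\min\{\alpha,1-\alpha\}$.

\smallskip

\emph{The contradiction.}
Choose $w\in A\cap E$ so close to $g_1$ that $w=g_1+se_1-te_2$, where $s,t>0$ satisfy these bounds.
For $p\in X$, the edge from $p-g_1$ to $p+se_1-te_2$ has direction $w$.
The increment of $\theta$ along it is congruent to each of the two numbers
$$
1-r-d_s(p)-d'_t(p+se_1)\qquad\text{and}\qquad1-r-d'_t(p)-d_s(p-te_2).
$$
By \eqref{drop_eq}, both numbers lie in $[r-1,1-r]$.
By \eqref{theta_eq}, they are congruent to a point of $[1-r,1+r]$.
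So they are both equal to $1-r$, or both equal to $r-1$.
Thus, for every $p$, we have one of the following:
\begin{itemize}
\item $d_s(p)=d_s(p-te_2)=0$ and $d'_t(p)=d'_t(p+se_1)=0$, or
\item $d_s(p)=d_s(p-te_2)=\rho_1$ and $d'_t(p)=d'_t(p+se_1)=\rho_2$.
\end{itemize}
Since $d_s(0)$ has positive mean, the second alternative holds at $p=0$ for some $\psi\in K$.
Then $d'_t(se_1)=\rho_2$, so it also holds at $p=se_1$.
Hence $d_s(0)+d_s(se_1)=2\rho_1$, contrary to \eqref{drop_eq}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
If $S_X$ is a parallelogram, then $X$ is isometric to $\R^2$ with the maximum norm, and \eqref{floor} shows that (i) fails.
Assume (ii), and let $\phi\colon X\to X$ preserve the unit distance.
It suffices to prove that $\phi$ is affine, because its linear part then maps $S_X$ into $S_X$.

\smallskip

\textbf{Case 1:} when there are no long vectors.
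Then Theorem \ref{short} applies.

\smallskip

\textbf{Case 2:} when there are long vectors, but no triangle has two long edges.
This is Lemma \ref{chord_lem}.

\smallskip

\textbf{Case 3:} when some triangle has two long edges.
Let $T$ be a triangle containing the edge provided by Lemma \ref{crucial_lem}.
By Lemma \ref{shape_lem} the triangle $\phi(T)$ is not flat, and by Lemma \ref{flat_lem} neither is $T$.
Denote the vectors \eqref{shape_eq} which belong to $T$ by $h,v,w$, and those which belong to $\phi(T)$ by $h',v',w'$.
Since $T$ has an edge with direction in $E$, its parameters $a$ and $b$ are irrational.
By Lemma \ref{straight_lem}, $\phi$ is affine on $p_0+\Z h+\Z v$, where $p_0\in T$, and its linear part $L$ there satisfies $\|L\|\leq1$.
Up to signs and order, $L$ maps $h,v,w$ to $h',v',w'$.

Let us write $x$ and $y$ for the two coordinate functionals, which have norm one.
The vector $h$ is an inner point of the right side, so $x$ is the only functional of norm at most one which takes the value $1$ at $h$.
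The same is true for $y$ and $v$.

Suppose that $Lh=\pm w'$.
Then $Lv\in\{\pm h',\pm v'\}$, so $\xi(Lv)=1$ for some $\xi\in\{\pm x,\pm y\}$, and hence $\xi\circ L=y$.
The image of the right side under $L$ is a segment in $B_X$ which has $\pm w'$ as an inner point.
It therefore lies in $S$.
Since the ends of $A$ are extreme points of $B_X$, it lies in the closure of $A$ or of $-A$.
But $\xi$ varies by $1+\alpha$ along this segment, and by less than $1$ along $A$.
This contradiction shows that $Lh\neq\pm w'$.
By symmetry, $Lv\neq\pm w'$.

Thus $L$ maps $h,v$ to $h',v'$, up to signs and order.
Accordingly, there are linearly independent $\xi_1,\xi_2\in\{\pm x,\pm y\}$ with $\xi_1\circ L=x$ and $\xi_2\circ L=y$.
In particular, there is a constant $C$ such that $\xi_1(\phi(q))=x(q)+C$ for all $q\in p_0+\Z h+\Z v$.

Let $p\in X$ be arbitrary.
For integers $j,k$ put $q=p_0+jv+kh$ and $\tau=x(q)-x(p)$.
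If $j$ is fixed and $k$ is large, then $(q-p)/k$ is close to $h$, so $\|q-p\|=\tau>1$.
Lemma \ref{chain_lem} gives
$$
\xi_1(\phi(p))\geq\xi_1(\phi(q))-\lceil\tau\rceil=x(p)+C-(\lceil\tau\rceil-\tau).
$$
Modulo $1$ we have $\tau\equiv x(p_0)-x(p)-jb$.
As $b$ is irrational, we can make $\lceil\tau\rceil-\tau$ arbitrarily small by choosing $j$.
Hence $\xi_1(\phi(p))\geq x(p)+C$, and large negative values of $k$ give the opposite inequality.
So $\xi_1\circ\phi=x+C$ on $X$.
In the same way, the irrationality of $a$ shows that $\xi_2\circ\phi-y$ is constant.
Therefore $\phi$ is affine.
\end{proof}

The finite version follows by compactness.

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that for every finite set $F\supset\{p,q\}$ there is a map $\phi_F\colon F\to X$ which preserves the unit distance and violates the required inequality.
We may assume that $\phi_F(p)=0$.
By Lemma \ref{chain_lem}, each $z\in X$ is joined to $p$ by a walk.
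Once $F$ contains this walk, $\phi_F(z)$ lies in a compact ball which depends only on $z$.
Hence the maps $\phi_F$ have a pointwise limit $\phi\colon X\to X$ along any ultrafilter which contains the families $\{F\colon F\supset F_0\}$ for all finite $F_0$.
This limit preserves the unit distance, and it changes the distance between $p$ and $q$ by at least $\varepsilon$.
That contradicts Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~D. Aleksandrov, Mappings of families of sets, \emph{Soviet Math. Dokl.} \textbf{11} (1970).

\bibitem{BQ} F.~S. Beckman and D.~A. Quarles, Jr., On isometries of Euclidean spaces, \emph{Proc. Amer. Math. Soc.} \textbf{4} (1953), 810--815.

\bibitem{Be} W. Benz, Isometrien in normierten R\"aumen, \emph{Aequationes Math.} \textbf{29} (1985), 204--209.

\bibitem{BB} W. Benz and H. Berens, A contribution to a theorem of Ulam and Mazur, \emph{Aequationes Math.} \textbf{34} (1987), 61--63.

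\bibitem{DV} M. DeVos, J. Ebrahimi, M. Ghebleh, L. Goddyn, B. Mohar and R. Naserasr, Circular coloring the plane, \emph{SIAM J. Discrete Math.} \textbf{21} (2007), 461--465.

\bibitem{G1} Gy.~P. Geh\'er, A contribution to the Aleksandrov conservative distance problem in two dimensions, \emph{Linear Algebra Appl.} \textbf{481} (2015), 280--287.

\bibitem{G2} Gy.~P. Geh\'er, Symmetries of projective spaces and spheres, \emph{Int. Math. Res. Not. IMRN} (2020), no.~7, 2205--2240.

\bibitem{Mi} G.~J. Minty, A theorem on $n$-coloring the points of a linear graph, \emph{Amer. Math. Monthly} \textbf{69} (1962), 623--624.

\bibitem{MM} L. Moser and W. Moser, Solution to Problem 10, \emph{Canad. Math. Bull.} \textbf{4} (1961), 187--189.

\bibitem{Pe} C.~M. Petty, Equilateral sets in Minkowski spaces, \emph{Proc. Amer. Math. Soc.} \textbf{29} (1971), 369--374.

\bibitem{RS} Th.~M. Rassias and P. \v Semrl, On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance preserving mappings, \emph{Proc. Amer. Math. Soc.} \textbf{118} (1993), 919--925.

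\bibitem{Ty} A. Tyszka, A discrete form of the Beckman--Quarles theorem for two-dimensional strictly convex normed spaces, \emph{Nonlinear Funct. Anal. Appl.} \textbf{7} (2002), 353--360.

\end{thebibliography}

\end{document}
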